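\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\va}{\varphi}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\jj}{\mathbf{j}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\qedsymbol}{$\blacksquare$}

\begin{document}

\title[Time-dependent coefficients in viscoelasticity]
{Global uniqueness for time-dependent coefficients and ageing memory
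kernels in linear viscoelasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the inverse coefficient problem for a three-dimensional isotropic
viscoelastic solid whose density and Lam\'e coefficients are smooth
functions of time and position, and whose two memory kernels need not be of
convolution type. First we show that all five functions are determined by
waves generated in an arbitrarily small open set and recorded during a short
final time interval, provided that the kernels are analytic in the current
time. Second we show that boundary data alone determine all coefficients of
an ageing Maxwell chain, or of an absorption band model, if the material
eventually reaches a suitable stationary state. This includes the elastic
system without memory. No pseudoconvexity, non-trapping or smallness
condition is imposed, and the solid is initially at rest.
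\end{abstract}

\maketitle

\section{Introduction and main results}

Let $t\in\R$ denote time, $x\in\R^3$ position, and $z=(t,x)$. The operators
$\nabla$, $\dv$ and $\curl$ act in $x$. We write
$\ep(u)=\frac12(\nabla u+(\nabla u)^T)$ and
$a\odot b=\frac12(a\otimes b+b\otimes a)$, and $H$ is the Heaviside function.

The displacement $u$ of an isotropic viscoelastic solid under a body force
$F$ obeys
\begin{equation}\label{eq}
Pu\equiv\rho\,\p_t^2u-L(t)u+\int_{-\infty}^t\wt L(t,r)u(r,\cdot)\,dr=F,
\qquad u=0\ \text{ for }t\ll0 .
\end{equation}
Here $L(t)u=\dv(\CC\ep(u))$, $\wt L(t,r)u=\dv(\KK\ep(u))$, and
\[
\CC e=\la(t,x)(\tr e)\mathrm{Id}+2\mu(t,x)e,\qquad
\KK e=\wt\la(t,r,x)(\tr e)\mathrm{Id}+2\wt\mu(t,r,x)e .
\]
The stress is $\sigma(u)=\CC\ep(u)-\int_{-\infty}^t\KK\ep(u)\,dr$, and the
speed of pressure waves is $c=\sqrt{(\la+2\mu)/\rho}$.

By a \emph{medium} we mean five real smooth functions
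$\rho,\la,\mu,\wt\la,\wt\mu$ such that
\begin{equation}\label{pos}
\inf\rho>0,\qquad\inf\mu>0,\qquad\inf(3\la+2\mu)>0 .
\end{equation}
We assume that $\rho,\la,\mu$ are bounded on $\R^4$ with all their
derivatives, and that the same holds for $\wt\la,\wt\mu$ when $(t,r)$ ranges
over a bounded subset of $\R^2$. For compactly supported $F\in L^2(\R^4)$,
the finite energy solution of \eqref{eq} is denoted by $u^F$.

The dependence on $t$ and $r$ separately describes \emph{ageing}, as in
hardening concrete, curing polymers or materials that accumulate damage.
Imanuvilov and Yamamoto \cite{IY} proved a Carleman estimate for this system,
with time-dependent coefficients and non-convolution kernels, under a
pseudoconvexity condition. They deduced Lipschitz stability for an inverse
source problem in which the medium is given. Our aim is to determine the
medium itself:
\begin{enumerate}
\item from sources in a small set and an observation at the final time;
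\item from boundary measurements alone.
\end{enumerate}

Three features of \eqref{eq} stand in the way.
\begin{itemize}
\item The equation is not invariant under time translations, so the Laplace
transform does not reduce it to an elliptic one. Moreover, for smooth
time-dependent coefficients unique continuation may fail in the absence of
pseudoconvexity \cite{AB}.
\item Because of the memory, the equation cannot be solved backwards in time
from Cauchy data.
\item The kernels depend on five variables, while the propagation of
singularities involves only their Taylor series at $t=r$.
\end{itemize}

For time-independent elastic media without memory, uniqueness was proved
under conditions on the rays by Rachele \cite{Ra}, Stefanov, Uhlmann and Vasy
\cite{SUV} and Zhai \cite{Z}. After the recent solution of the static problem
\cite{OA,DD}, these conditions were removed by Diao, Dong, Durdiev and Zhou
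\cite{DDDZ}. Coefficients of viscoelastic systems were recovered by Lorenzi,
Messina and Romanov \cite{LMR}, Romanov and Yamamoto \cite{RY} and de Buhan
and Osses \cite{dBO}; there the unknown is essentially a function of $x$. For
scalar equations with memory, see \cite{BDU,CHS,GS}.

The work on time-dependent coefficients that is closest to ours concerns
scalar wave equations without memory. Eskin \cite{E} assumes analyticity in
time. Alexakis, Feizmohammadi and Oksanen \cite{AFO} recover a potential
under curvature bounds. Oksanen, Rakesh and Salo \cite{ORS} compare two
Lorentzian metrics, one of which is close to the Minkowski metric; see also
\cite{CJLT,FO}. We know of no earlier interior uniqueness theorem for general
time-dependent Lam\'e coefficients, even without memory, or for
space-dependent ageing kernels.

We now state our results. Our first hypothesis concerns only the first
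argument of the kernels.

\begin{condition}\label{an}
There is $\delta_0>0$ such that on each compact subset of
$\{(t,r,x):t>r-\delta_0\}$ we have, for some $M$,
\[
|\p_t^k\wt\la|+|\p_t^k\wt\mu|\le M^{k+1}k!,\qquad k=0,1,2,\dots
\]
\end{condition}

No analyticity is required of $\rho,\la,\mu$ in any variable, or of the
kernels in $r$ and $x$. Subscripts $1$ and $2$ will distinguish two media.

\begin{theorem}\label{th1}
Let $\Omega,\omega\subset\R^3$ be non-empty open sets, with $\Omega$ bounded.
Let two media satisfy Condition \ref{an} and coincide for $x\notin\Omega$.
Put
\[
T_*=\sup_{x\in\Omega}\operatorname{dist}(x,\omega)\big/\inf c_1,
\]
and let $T_*<T'<T$. Assume that
\begin{equation}\label{data}
u_1^F=u_2^F\ \text{ in }(T',T)\times\R^3
\quad\text{for all }F\in C_0^\infty((0,T)\times\omega).
\end{equation}
Then
\begin{align*}
(\rho_1,\la_1,\mu_1)&=(\rho_2,\la_2,\mu_2)&&\text{for }T_*\le t\le T,\\
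(\wt\la_1,\wt\mu_1)&=(\wt\la_2,\wt\mu_2)&&\text{for }T_*\le r\le T,\ t\ge r .
\end{align*}
\end{theorem}

Thus an arbitrarily short record determines the history of the material over
an arbitrarily long period. Some waiting time is necessary, because the
propagation speed is finite. Theorem \ref{th1} is proved in Sections
\ref{s2}--\ref{s4}.

Next we dispense with the interior observation. We consider kernels
\begin{equation}\label{ker}
\wt\la=\sum_{k=1}^Ng_k(t-r)\,l_k(r,x),\qquad
\wt\mu=\sum_{k=1}^Ng_k(t-r)\,m_k(r,x),
\end{equation}
where the unknown functions $l_k,m_k$ are smooth and bounded with all their
derivatives. The relaxation functions $g_k$ are the same for both media and
are of one of two types:
\begin{itemize}
\item[(M)] $N\ge0$ and $g_k(t)=e^{-\alpha_kt}$, with
$0<\alpha_1<\dots<\alpha_N$;
\item[(B)] $N=1$ and $g_1(t)=\int_a^be^{-\alpha t}h(\alpha)\,d\alpha$, with
$0<a<b$ and $h$ continuous and positive on $[a,b]$.
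\end{itemize}
Type (M) is the ageing Maxwell chain \cite{BW}, and type (B) is the
absorption band model of seismology \cite{LAK}. We call constants
$\kappa_1,\dots,\kappa_N$ \emph{admissible} if they are positive and
$\sum_k\kappa_k\int_0^\infty g_k\,dt<1$.

\begin{condition}\label{st}
The functions $\rho,\la,\mu,l_k,m_k$ do not depend on time, and one of the
following holds:
\begin{itemize}
\item[(a)] $(l_k,m_k)=\kappa_k(\la,\mu)$ with admissible constants
$\kappa_k$;
\item[(b)] all these functions are constant, and the two families $m_k/\mu$
and $(l_k+2m_k)/(\la+2\mu)$ are admissible.
\end{itemize}
\end{condition}

For $N=0$ this says only that $\rho,\la,\mu$ are independent of time. For a
medium defined for $x\in\ol\Omega$, the graph of the Dirichlet-to-Neumann map
is
\[
\Lambda=\{(u,\sigma(u)\nu)|_{\R\times\p\Omega}:\
u\in C^\infty(\R\times\ol\Omega),\ Pu=0,\ u=0\text{ for }t\ll0\},
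\]
where $\nu$ is the outward unit normal.

\begin{theorem}\label{th2}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary. Consider
two media in $\ol\Omega$ with kernels \eqref{ker}, whose coefficients agree
to infinite order on $\R\times\p\Omega$. Assume that for some $T_0$ their
coefficients coincide and satisfy Condition \ref{st} in
$[T_0,\infty)\times\Omega$. If $\Lambda_1=\Lambda_2$, then all $2N+3$
coefficients $\rho,\la,\mu,l_k,m_k$ coincide in $\R\times\Omega$.
\end{theorem}

Before time $T_0$ the two media may be far from each other and from any
constant medium, and their rays may have caustics or be trapped. The same
proof covers small measurement sets, and materials that begin to change at a
given time.

\begin{corollary}\label{cor}
{\rm(i)} Let $\Omega$ be a ball, and let $\omega,\omega'$ be non-empty open
subsets of $\R^3\setminus\ol\Omega$, possibly disjoint. Consider two media in
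$\R^3$ with kernels \eqref{ker}. Assume that outside
$(-\infty,T_0)\times\Omega$ the coefficients of both are those of one medium
satisfying Condition \ref{st}. If $u_1^F=u_2^F$ in $\R\times\omega'$ for all
$F\in C_0^\infty(\R\times\omega)$, then the media coincide.

{\rm(ii)} Theorem \ref{th2} remains true with $(-\infty,T_0]$ in place of
$[T_0,\infty)$, if the densities are independent of time and $l_k,m_k$ are
evaluated at $(t,x)$ instead of $(r,x)$ in \eqref{ker}.
\end{corollary}

Theorem \ref{th2} and Corollary \ref{cor} are proved in Section \ref{s5}. We
do not prove stability estimates, and we do not know whether Condition
\ref{an} can be removed.

The idea of comparing amplitudes on a family of characteristic surfaces by an
energy estimate is due, for scalar equations, to Krishnan, Rakesh and
Senapati \cite{KRS} and to \cite{ORS}. It goes back to Rakesh and Salo
\cite{RS} and to Bukhgeim and Klibanov \cite{BK}. The use of first arrivals
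to avoid caustics follows Kurylev, Lassas and Uhlmann \cite{KLU}. We combine
these ideas with two observations. First, Condition \ref{an} lets us replace
the memory of the unknown past by a force that is the same for both media,
after which the equation can be solved backwards. Second, four families of
pressure fronts control the spatial gradients of all five unknown functions,
including the shear coefficients and the kernels off the diagonal.

\section{Proof of Theorem \ref{th1}. Waves with a pressure front}\label{s2}

The facts about arrival times and energy estimates that we use are collected
in Section \ref{app}. The letter $C$ denotes various constants.

Fix a medium. A Lipschitz curve $t\mapsto(t,x(t))$ is \emph{causal} if
$|\dot x|\le c$. Let $\theta(s,y;x)$ be the earliest time at which a causal
curve from $(s,y)$ reaches $x$. For $z=(t,x)$, let $\tau(z,y)$ be the
solution $s$ of $\theta(s,y;x)=t$, that is, the latest departure time from
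$y$ to $z$. The causal future of $(s,y)$ is
\[
J^+(s,y)=\{(t,x):t\ge\theta(s,y;x)\}=\{z:\tau(z,y)\ge s\}.
\]
By Lemma \ref{energy} we have $\supp u^F\subset J^+(\supp F)$.

We call $y\ne x_0$ \emph{regular} for $z_0=(t_0,x_0)$ if $(\tau(z_0,y),y)$ is
an interior point of an achronal null geodesic segment of the metric
$-dt^2+c^{-2}dx^2$ which ends at $z_0$. By Lemma \ref{geo}, regular points
are dense, and $\theta$ is smooth along the corresponding rays.

We recall the progressive wave expansion. Let $\theta(x)$ be smooth with
$c(\theta(x),x)|\nabla\theta(x)|=1$, and write $\xi=\nabla\theta=n/c$, so
that $|n|=1$. Put $h_k=(t-\theta)_+^k/k!$ for $k\ge0$, and
$h_{-1}=\p_th_0$, $h_{-2}=\p_t^2h_0$. Then $(t-\theta)h_k=(k+1)h_{k+1}$, and
for a vector field $a(x)$ we have
$\ep(ah_k)=-(a\odot\xi)h_{k-1}+\ep(a)h_k$. Expanding the coefficients at
$t=\theta$, we obtain for $k\ge0$
\begin{equation}\label{exp}
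P(ah_k)=(\Pi a)h_{k-2}+(\mathcal L_ka)h_{k-1}+(\text{smooth})\,h_k ,
\end{equation}
where
\begin{align}
\Pi a&=\rho a-\CC(a\odot\xi)\xi=\frac{\la+\mu}{c^2}\,(a-(a\cdot n)n),
\label{Pi}\\
\mathcal L_ka&=\dv\{\CC(a\odot\xi)\}+(\CC\ep(a))\xi
+(k-1)(\p_t\rho)a+\big((\KK-k\p_t\CC)(a\odot\xi)\big)\xi .\label{Lk}
\end{align}
In these formulas the coefficients are restricted to $t=r=\theta(x)$ before
$\dv$ is applied. For a scalar function $A$,
\begin{equation}\label{tr}
n\cdot\mathcal L_k(An)=2\rho c\;n\cdot\nabla A+(\text{smooth})\,A .
\end{equation}

\begin{proposition}\label{wave}
Let $y$ be regular for $z_0=(t_0,x_0)$. Put $\va=\tau(\cdot,y)$,
$s_0=\va(z_0)$ and $n=-\nabla\va/|\nabla\va|$, and let $\mathcal U$ be a
neighborhood of $(s_0,y)$. There exist sources $F_s\in L^2$ with compact
support in $\mathcal U\cap J^+(s,y)$, defined for $s$ near $s_0$, and a smooth
function $\wt u(s,z)$, such that for $(s,z)$ near $(s_0,z_0)$
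\begin{equation}\label{kink}
u^{F_s}(z)=\wt u(s,z)H(\va(z)-s),\qquad\wt u(\va(z),z)=0,\qquad
\p_s\wt u\cdot n>0 .
\end{equation}
\end{proposition}

\begin{proof}
Let $\gamma(t)=(t,x(t))$ be the ray from $(s_0,y)$ to $z_0$, and write
$\theta=\theta(s,y;x)$. Choose $\delta>0$ with $s_0+3\delta<t_0$ and
$\gamma([s_0,s_0+3\delta])\subset\mathcal U$. By Lemma \ref{geo} there is
$t_1>t_0$ with the following property. For $s$ near $s_0$, the integral
curves of $\nabla\theta$ which start on $\{\theta=s_0+\delta\}$ near
$x(s_0+\delta)$ stay in the region where $\theta$ is smooth until
$\theta=t_1$. These curves form a thin tube.

In this tube we look for a formal solution $\sum_{k\ge1}a_k(s,x)h_k$. By
\eqref{exp} we have to solve
\[
\Pi a_1=0,\qquad\Pi a_{k+1}+\mathcal L_ka_k=R_k,\quad k\ge1,
\]
where $R_1=0$ and $R_k$ is a linear differential expression in
$a_1,\dots,a_{k-1}$. By \eqref{Pi} and \eqref{tr}, the component of the $k$th
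equation along $n$ is a transport equation for $a_k\cdot n$. The other
components give the part of $a_{k+1}$ orthogonal to $n$. On
$\{\theta=s_0+\delta\}$ we prescribe $a_k\cdot n=0$ for $k\ge2$, and for
$a_1\cdot n$ a function with small support which is negative at
$x(s_0+\delta)$. Then all $a_k$ are smooth and are supported in a fixed
smaller tube, and $a_1\cdot n<0$ along $\gamma$.

By Borel's lemma there is a smooth $v(s,t,x)$, supported over the smaller
tube, with $v=0$ and $\p_t^kv=a_k$ at $t=\theta$. Let $\chi\in C^\infty(\R)$
vanish on $(-\infty,s_0+2\delta]$ and equal $1$ on $[s_0+3\delta,\infty)$.
For $t<t_1$ put $V=\chi(\theta)vH(t-\theta)$, extended by zero outside the
tube. Then $PV=fH(t-\theta)$ with $f$ smooth. The function $f$ vanishes to
infinite order at $t=\theta$, except on the part of the front in the tube
where $s_0+2\delta\le\theta\le s_0+3\delta$.

Take $\chi_1\in C_0^\infty(\mathcal U\cap\{t<t_0\})$ equal to $1$ near that
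part, and set $F_s=\chi_1PV$. The function $(1-\chi_1)PV$ is smooth in
$(s,t,x)$ for $t<t_1$ and is supported in $J^+(s,y)$. By Lemma \ref{energy}
the same holds for $u^{F_s}-V$, which therefore vanishes to infinite order on
the front near $z_0$. Put $\wt u=v+u^{F_s}-V$. On the front
$\p_s\wt u=-(\p_s\theta)a_1$, and \eqref{kink} follows.
\end{proof}

Now we consider the two media of Theorem \ref{th1}. By density, an identity
between $u_1^F$ and $u_2^F$ for $F\in C_0^\infty((0,T)\times\omega)$ extends
to all $F\in L^2$ with compact support in $(0,T)\times\omega$. We call such
sources \emph{allowed}.

\begin{lemma}\label{times}
Suppose that $u_1^F=u_2^F$ in $(t_1,T)\times\R^3$ for all allowed $F$. Let
$z\in[t_1,T)\times\R^3$ and $y\in\omega$. If one of the numbers
$\tau_1(z,y)$, $\tau_2(z,y)$ is positive, then they are equal.
\end{lemma}

\begin{proof}
Suppose, for example, that $s_0=\tau_1(z,y)>\max(0,\tau_2(z,y))$. This is an
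open condition, so we may assume that $z\in(t_1,T)\times\R^3$ and that $y$ is
regular for $z$ in the first medium. If $\mathcal U$ is a small neighborhood
of $(s_0,y)$, then $J_2^+(\mathcal U)$ misses a neighborhood of $z$. For the
source $F=F_{s_0}$ of Proposition \ref{wave}, $u_2^F$ vanishes near $z$ and
$u_1^F$ does not. This is a contradiction.
\end{proof}

\section{Comparison of two media along the fronts}\label{s3}

Let $O=(t_0-\delta,t_0]\times B(x_0,\delta)$ and let $\Sigma$ be a compact
interval. A pair $\va\in C^\infty(\ol O)$,
$u\in C^\infty(\Sigma\times\ol O)$ is a \emph{front family} for a medium if
the following conditions hold.
\begin{itemize}
\item $\va(\ol O)$ lies in the interior of $\Sigma$, and
$\p_t\va=c|\nabla\va|>0$.
\item $u(\va(z),z)=0$, and $\p_su\cdot n>0$ on $\Sigma\times\ol O$, where
$n=-\nabla\va/|\nabla\va|$.
\item $P\big(u(s,\cdot)H(\va-s)\big)=0$ near each interior point of $O$ at
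which $\va=s$. Here the function is taken to be zero at all times before the
front.
\end{itemize}
We write the front $\{\va=s\}$ as $t=\theta(s,x)$, and put
\begin{equation}\label{Y}
Y(s,t,x)=\dv\int_{\theta(s,x)}^{t_0}\KK(t,r,x)\,\ep(u)(s,r,x)\,dr
\end{equation}
whenever $(\theta(s,x),x)$ is an interior point of $O$. It is convenient to
describe the medium by the vectors
\[
\bb(t,x)=\Big(\frac1c,\frac\la c,\frac{\la+2\mu}c\Big),\qquad
\wt\bb(t,r,x)=\frac{(\wt\la,\ \wt\la+2\wt\mu)(t,r,x)}{c(r,x)} .
\]
The five coefficients are smooth functions of $\bb$ and $\wt\bb$. For any
quantity $f$ we write $[f]=f_1-f_2$.

\begin{proposition}\label{comp}
For $i=1,\dots,4$ and $j=1,2$, let $(\va_j^i,u_j^i)$ be a front family on
$\Sigma^i\times O$ for the $j$th medium. Assume that $n_1^1,\dots,n_1^4$ are
affinely independent at each point of $\ol O$. Put $w^i=u_1^i-u_2^i$,
$W^i=\int_{t_0}^tw^i\,dr$ and
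\[
E(z)=\sum_{i=1}^4\sum_{k=0}^1\ \sup_{s\in\Sigma^i}
\Big(|\p_s^k(w^i,\p_tw^i,\nabla w^i)|
+\sum_{|\beta|\le2}|\p_s^k\p_x^\beta W^i|\Big)(s,z).
\]
Then
\begin{equation}\label{c1}
|\nabla[\bb]|\le C(|[\bb]|+E)\quad\text{in }O .
\end{equation}
Let, in addition, $I\subset\R$ be compact. Suppose that for each $i$ there is
a smooth function on $\Sigma^i\times\R\times\ol{B(x_0,\delta)}$ which, for
$t\in I$, agrees with $Y_1^i$ and with $Y_2^i$ where they are defined. Then
for $t\in I$ and $(r,x)\in O$,
\begin{multline}\label{c2}
|\nabla[\wt\bb]|(t,r,x)\le C\big(|[\wt\bb]|(t,r,x)+|[\bb]|(r,x)+E(r,x)\big)\\
+C\int_r^{t_0}\big\{(|[\KK]|+|\nabla[\KK]|)(t,r',x)+E(r',x)\big\}\,dr' .
\end{multline}
\end{proposition}

\begin{proof}
We first derive three identities for a single front family. Put $v=\p_su$,
and for fixed $s$ let $a(x)=v(s,\theta(s,x),x)$. Since $u$ vanishes on the
front, $\p_s(uH(\va-s))=vH(\va-s)$. This function is therefore annihilated by
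$P$ near the front, and \eqref{exp} gives
\begin{equation}\label{jump}
\Pi a=0,\qquad\Pi\,\p_tv+\mathcal L_0a=0\quad\text{on the front}.
\end{equation}
Hence $a=An$ with $A=|a|>0$.

Let $\jj(z)$ be the value of $(v,\p_tv,\nabla v)$ at $(\va(z),z)$. We have
$\nabla a=\nabla v+\p_tv\otimes\xi$. Thus $A$ and $n$, regarded as functions
of $x$ on the front, and also their first derivatives, are smooth functions
of $(\bb,\jj)$. Below, $\Phi_1,\Phi_2,\Phi_3$ denote functions which are
smooth where $v\ne0$ and are the same for all media and all families.

The relation $\curl\xi=0$, with $\xi=n/c(\theta(s,x),x)$, yields
\begin{equation}\label{i1}
\nabla(1/c)\times n=\Phi_1(\bb,\jj).
\end{equation}
The derivative $\p_tc$ drops out because $\xi\times n=0$.

For $X,X'\in\R^3$ and $\varkappa\in\R$, set
\[
\mathcal B_n(X,X',\varkappa)=X-(n\cdot X)n+(n\cdot X'+\varkappa)n .
\]
With $\beta=\la/c$ and $\beta'=(\la+2\mu)/c$ we have
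$\CC(a\odot\xi)=A(\beta\,\mathrm{Id}+(\beta'-\beta)n\otimes n)$. The gradient
of a function restricted to the front is $\nabla+c^{-1}n\,\p_t$. Therefore
\begin{equation}\label{div}
\dv\{\CC(a\odot\xi)\}=A\,\mathcal B_n(\nabla\beta,\nabla\beta',c^{-1}\p_t\beta')
+\beta\nabla A+(\beta'-\beta)\dv(An\otimes n).
\end{equation}
Now \eqref{Lk} and \eqref{jump} give
\begin{equation}\label{i2}
\mathcal B_n(\nabla\beta,\nabla\beta',\varkappa)=\Phi_2(\bb,\jj),
\end{equation}
where the scalar
$\varkappa=c^{-1}\p_t\beta'-\p_t\rho+c^{-2}(\wt\la+2\wt\mu)(t,t,x)$ does not
depend on the family.

Differentiating $u(s,\theta(s,x),x)=0$ in $s$ and $x$, we find
$(\p_s\theta)\ep(u)=a\odot\xi$ on the front. Differentiation of \eqref{Y} in
$s$ then gives
\[
\p_sY=-\dv\{\KK(a\odot\xi)\}-(\KK\ep(v))\xi
+\int_\theta^{t_0}\wt L(t,r')v(s,r',\cdot)\,dr',
\]
with $r=\theta(s,x)$ in the first two terms. For fixed $t$, formula
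\eqref{div} applies to $\KK(t,\cdot,\cdot)$ in place of $\CC$. Write
$\wt\bb=(\wt\beta,\wt\beta')$. At the point $(r,x)$, with $s=\va(r,x)$, we
obtain
\begin{equation}\label{i3}
\mathcal B_n(\nabla\wt\beta,\nabla\wt\beta',c^{-1}\p_r\wt\beta')
=\Phi_3(\wt\bb,\bb,\jj)
+\frac1A\Big(\int_r^{t_0}\wt L(t,r')v(s,r',\cdot)\,dr'-\p_sY\Big).
\end{equation}

We now compare the two media at the same point $z$, omitting the index $i$.
We have
\[
u_2(\va_1(z),z)-u_2(\va_2(z),z)=-w(\va_1(z),z),
\]
and $\p_su_2\cdot n_2$ has a positive lower bound. Hence $|[\va]|\le CE$.
Since $u_2$ is smooth in $s$, it follows that
\begin{equation}\label{jets}
|[\va]|+|[\jj]|+|[n]|+|[A]|\le CE .
\end{equation}

If $n^1,\dots,n^4$ are affinely independent unit vectors, then the linear
maps
\[
X\mapsto(X\times n^i)_{i=1}^4,\qquad
(X,X',\varkappa)\mapsto(\mathcal B_{n^i}(X,X',\varkappa))_{i=1}^4
\]
are injective. Indeed, a vector parallel to every $n^i$ is zero, and so is an
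affine function that vanishes at every $n^i$. By compactness, the left
inverses are uniformly bounded on $\ol O$. We subtract the identities
\eqref{i1} and \eqref{i2} for the two media and use \eqref{jets}. This proves
\eqref{c1}.

Finally we subtract the identities \eqref{i3}. The two terms $\p_sY$ are
values of the same smooth function at $s=\va_1$ and $s=\va_2$, so they differ
by $O(E)$. Up to $O(E)$, the difference of the two integrals is
\[
\int_r^{t_0}[\wt L](t,r')v_1\,dr'-\wt L_2(t,r)\p_sW(s,r,\cdot)
-\int_r^{t_0}(\p_{r'}\wt L_2)(t,r')\p_sW\,dr',
\]
evaluated at $s=\va_1(r,x)$. Here we have integrated by parts in $r'$. This
expression is bounded by the right-hand side of \eqref{c2}, and injectivity
gives \eqref{c2}. Both estimates extend to time $t_0$ by continuity.
\end{proof}

\section{End of the proof of Theorem \ref{th1}}\label{s4}

For $t_0\in[T_*,T)$, let $\mathcal A(t_0)$ be the following assertion:
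\begin{itemize}
\item $[\bb]=0$ for $t_0\le t\le T$;
\item $[\KK](t,r,\cdot)=0$ for $t_0\le r\le T$ and $t>r-\delta_0$;
\item $u_1^F=u_2^F$ in $[t_0,T]\times\R^3$ for all allowed $F$.
\end{itemize}
We show that it holds near $T$ and then propagate it backwards.

We begin by choosing the waves. Let $T_*<t_0<T$ and $z_0=(t_0,x_0)$ with
$x_0\in\ol\Omega$. By the definition of $T_*$ there is
$y\in\omega\setminus\{x_0\}$ with $\tau_1(z_0,y)>0$. By Lemma \ref{geo} there
are four such points which are regular for $z_0$ in the first medium and
whose directions $n$ at $z_0$ are affinely independent. To each of them we
apply Proposition \ref{wave} in the first medium, with a small
$\mathcal U\subset(0,T)\times\omega$. We omit the index of the family, and
write $\va_1=\tau_1(\cdot,y)$ and $U_j(s)=u_j^{F_s}$. Thus
$U_1=\wt uH(\va_1-s)$ near $z_0$. The function
\begin{equation}\label{Ysharp}
Y^\sharp(s,t,x)=\dv\int_{\theta_1(s,y;x)}^{t_0}
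\KK_1(t,r,x)\,\ep(\wt u)(s,r,x)\,dr
\end{equation}
is smooth for all $t$ and all $(s,x)$ near $(s_0,x_0)$.

Suppose that the hypothesis of Lemma \ref{times} holds with $t_1\le t_0$. For
$z=(t,x)$ near $z_0$ and $j=1,2$ we then have
\begin{equation}\label{ahead}
t\ge t_1,\quad\va_1(z)<s\quad\Longrightarrow\quad z\notin J_j^+(\supp F_s).
\end{equation}
Indeed, if $z\in J_2^+(q)$ with $q\in\supp F_s$, then Lemma \ref{times} gives
$z\in J_1^+(q)$, and $J_1^+(q)\subset J_1^+(s,y)$. Note also that if a point
lies outside $J_j^+(\supp F_s)$, then so do all earlier points with the same
$x$.

\begin{proposition}\label{start}
$\mathcal A(t_0)$ holds for $T'<t_0<T$.
\end{proposition}

\begin{proof}
By \eqref{data} and Lemma \ref{times}, $\tau_2(\cdot,y)=\va_1$ near $z_0$. So
$\va_1$ satisfies the eikonal equation of both media, by Lemma
\ref{geo}\,(i). By \eqref{data} and \eqref{ahead}, the pair $(\va_1,\wt u)$
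is a front family for both media on a small set $O$. Proposition \ref{comp}
applies with $E=0$. We cover $\ol\Omega$ by finitely many of the balls
$B(x_0,\delta)$ and apply Lemma \ref{line} to \eqref{c1}. This gives
$[\bb](t_0,\cdot)=0$. Since $t_0$ is arbitrary, $[\bb]=0$ for $T'<t<T$.

Behind the front, the equation $P_jU_j=0$ at time $t_0$ reads
\[
\rho\,\p_t^2\wt u-L(t_0)\wt u+Y_j(s,t_0,x)=0 .
\]
Hence $Y_1=Y_2=Y^\sharp$ at $t=t_0$. By \eqref{c2} with $I=\{t_0\}$ and Lemma
\ref{line},
\[
\|[\KK](t_0,r,\cdot)\|_{H^1}\le C\int_r^{t_0}\|[\KK](t_0,r',\cdot)\|_{H^1}\,dr'
\]
for $r\le t_0$ close to $t_0$. By Gronwall's inequality,
$[\KK](t_0,r,\cdot)=0$ for these $r$.

Let $J\subset(T',T)$ be an open interval. We have shown that for each
$t\in J$ there is a rational $r\in J$ with $r<t$ and $[\KK](t,r,\cdot)=0$.
Some $r$ serves for uncountably many $t$. For this $r$, Condition \ref{an}
gives $[\KK](t,r,\cdot)=0$ for all $t>r-\delta_0$. Such $r$ are therefore
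dense in $(T',T)$, and continuity completes the proof.
\end{proof}

\begin{proposition}\label{step}
If $T_*<t_0<T$ and $\mathcal A(t_0)$ holds, then $\mathcal A(t_0-\eta)$ holds
for some $\eta>0$.
\end{proposition}

\begin{proof}
Put $I=[t_0-\delta_0/2,t_0]$.

\emph{Step 1. Reversal of the memory.} For $t$ on either side of $t_0$, set
\begin{equation}\label{Pa}
P^{t_0}u=\rho\,\p_t^2u-L(t)u+\int_{t_0}^t\wt L(t,r)u(r,\cdot)\,dr .
\end{equation}
For an allowed $F$ we have
\begin{equation}\label{back}
P_j^{t_0}u_j^F=F-Z_j^F,\qquad
Z_j^F(t)=\int_0^{t_0}\wt L_j(t,r)u_j^F(r,\cdot)\,dr .
\end{equation}
By Lemma \ref{energy}\,(ii) and an integration by parts in $r$, $Z_j^F$ is
continuous with values in $L^2(\R^3)$. By $\mathcal A(t_0)$, the left-hand
side of \eqref{back} is independent of $j$ for $t_0<t<T$. Hence $Z_1^F=Z_2^F$
there. By Condition \ref{an}, the pairing of $Z_j^F(t)$ with a test function
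of $x$ is analytic for $t>t_0-\delta_0$. Therefore
\begin{equation}\label{Z}
Z_1^F(t)=Z_2^F(t),\qquad t\in I .
\end{equation}
Thus on $I$ the two waves solve backward problems with the same force and the
same Cauchy data at $t_0$.

\emph{Step 2. Front families for the two media.} Fix $x_0\in\ol\Omega$ and
one of the four families chosen above. Let $\va_2$ be the smooth solution
near $z_0$ of
\[
\p_t\va_2=c_2|\nabla\va_2|,\qquad\va_2=\va_1\quad\text{at }t=t_0 .
\]
Let $z=(t,x)$ be near $z_0$, with $t\le t_0$ and $\va_j(z)<s$. The
characteristic of $\va_j$ through $z$ is causal for the $j$th medium, and it
meets $\{t=t_0\}$ at a point where $\va_1<s$. By \eqref{ahead} that point is
not in $J_j^+(\supp F_s)$, so neither is $z$. Hence
\begin{equation}\label{zero}
U_j(s)=0\quad\text{on }\{t\le t_0,\ \va_j<s\}\text{ near }z_0,
\end{equation}
and also at all earlier times for the same $x$.

For $(s,x)$ near $(s_0,x_0)$ with $\va_1(t_0,x)>s$, and for $t\in I$, formulas
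\eqref{kink}, \eqref{Ysharp} and \eqref{Z} give
$Z_1^{F_s}=Z_2^{F_s}=Y^\sharp$. Let $\chi\in C_0^\infty(\R^3)$ have small
support and equal $1$ for $|x-x_0|\le\delta_1$. Let $u_j(s,\cdot)$ solve
\[
P_j^{t_0}u_j=-\chi Y^\sharp\ \text{ in }I\times\R^3,\qquad
(u_j,\p_tu_j)=\chi\,(\wt u,\p_t\wt u)\ \text{ at }t=t_0 .
\]
By Lemma \ref{energy}\,(i), $u_j$ is smooth in $(s,t,x)$. The weight
\[
\psi=(\va_j-s)_+\,\big(\delta_1-|x-x_0|-(t_0-t)\sup c_j\big)_+
\]
satisfies $\p_t\psi\ge c_j|\nabla\psi|$. If $\delta_1$ is small, then
$P_j^{t_0}(U_j-u_j)$ and the Cauchy data of $U_j-u_j$ at $t_0$ vanish where
$\psi>0$. By Lemma \ref{energy}\,(iii), $U_j=u_j$ on $\{\psi>0\}$. Together
with \eqref{zero} this gives
\[
U_j(s)=u_j(s,\cdot)H(\va_j-s)
\]
for $(s,z)$ near $(s_0,z_0)$ with $t\le t_0$.

Since $U_j(s)\in H^1_{\rm loc}$, the function $u_j(s,\cdot)$ vanishes on the
front. Moreover $\p_su_j=\p_s\wt u$ at $(s_0,z_0)$. If we take first $\Sigma$
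and then $O$ small enough, $(\va_j,u_j)$ is therefore a front family for the
$j$th medium. For $t\in I$ its function \eqref{Y} is
$Y_j=Z_j^{F_s}=Y^\sharp$. So both estimates of Proposition \ref{comp} hold.

\emph{Step 3. The Volterra inequality.} Put
\[
\mathcal N(r)=\|[\bb](r,\cdot)\|_{H^1(\R^3)}
+\sup_{t\in I}\|[\wt\bb](t,r,\cdot)\|_{H^1(\R^3)} .
\]
This function is bounded on $I$, since the differences are supported in
$\ol\Omega$. It controls the $H^1$ norms of $[\rho],[\la],[\mu]$ at time $r$
and of $[\KK](t,r,\cdot)$ for $t\in I$. The function $w=u_1-u_2$ has zero
Cauchy data at $t_0$ and satisfies
\[
P_2^{t_0}w=(P_2^{t_0}-P_1^{t_0})u_1 .
\]
The right-hand side contains at most one $x$-derivative of the differences of
the coefficients, and $u_1$ is smooth. Hence its $L^2$ norm at time $t\in I$,
and that of each of its $s$-derivatives, is at most
$C(\mathcal N(t)+\int_t^{t_0}\mathcal N\,dr)$. We apply Lemma
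\ref{energy}\,(i) and (ii) to $\p_s^kw$ for $k\le2$, and use the embedding
$H^1(\Sigma)\subset C(\Sigma)$. This yields
\begin{equation}\label{E}
\|E(r,\cdot)\|_{L^2(B(x_0,\delta))}\le C\int_r^{t_0}\mathcal N(r')\,dr' .
\end{equation}

Cover $\ol\Omega$ by finitely many of the balls $B(x_0,\delta)$, and let
$\eta>0$ be smaller than their radii, than $\delta_0/2$ and than $t_0-T_*$.
For $t_0-\eta\le r\le t_0$, estimates \eqref{c1} and \eqref{E} and Lemma
\ref{line} give
\[
\|[\bb](r,\cdot)\|_{H^1}\le C\int_r^{t_0}\mathcal N(r')\,dr' .
\]
Inserting this in \eqref{c2}, we obtain the same bound for
$\|[\wt\bb](t,r,\cdot)\|_{H^1}$, uniformly in $t\in I$. Thus
$\mathcal N(r)\le C\int_r^{t_0}\mathcal N\,dr'$, and $\mathcal N=0$ on
$[t_0-\eta,t_0]$.

For these $r$, Condition \ref{an} extends the equality $[\KK](t,r,\cdot)=0$
from $t\in I$ to all $t>r-\delta_0$. Finally, $P_1^{t_0}=P_2^{t_0}$ on
$[t_0-\eta,t_0]$. By \eqref{back}, \eqref{Z} and uniqueness for the backward
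problem, $u_1^F=u_2^F$ on this interval for every allowed $F$.
\end{proof}

Let $t_*$ be the infimum of those $t_0\in[T_*,T)$ for which $\mathcal A(t_0)$
holds. This set is not empty by Proposition \ref{start}. By continuity
$\mathcal A(t_*)$ holds, and Proposition \ref{step} shows that $t_*=T_*$.
Theorem \ref{th1} is proved. \qed

\section{Proof of Theorem \ref{th2}}\label{s5}

We use the unique continuation property of the stationary Lam\'e system
\cite{DR}. Namely, let $\la,\mu,q$ be smooth functions of $x$, with $\mu>0$
and $3\la+2\mu>0$. If $Lu+qu=0$ in a connected open set and $u$ vanishes on a
non-empty open subset, then $u=0$.

\begin{proposition}\label{ext}
Let two media in $\R^3$ with kernels \eqref{ker} coincide for
$x\notin\Omega$. Suppose that their coefficients coincide and satisfy
Condition \ref{st} in $[T_0,\infty)\times\Omega$. Let $\omega$ be a non-empty
open set. If $u_1^F=u_2^F$ for $x\notin\Omega$ and all
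$F\in C_0^\infty(\R\times\omega)$, then the media coincide.
\end{proposition}

\begin{proof}
We may take $T_0=0$. It suffices to prove that
\begin{equation}\label{late}
w:=u_1^F-u_2^F=0\quad\text{for }t\ge0 .
\end{equation}
Indeed, the $g_k$ are entire, so Condition \ref{an} holds. Given
\eqref{late}, we apply Theorem \ref{th1} with the origin of time placed
arbitrarily far in the past. The $g_k$ are linearly independent, so the
kernels determine $l_k$ and $m_k$.

The function $w$ is smooth and is supported in $\R\times\ol\Omega$. By Lemma
\ref{energy}\,(v), its $H^1(\R^3)$ norm grows at most exponentially. Extend
the stationary coefficients of Condition \ref{st} to all times and to a ball
$B\supset\ol\Omega$, preserving (a) or (b), and let $P_\infty$ be the
resulting operator. Then
\[
P_\infty w=(P_\infty-P_1)u_1^F-(P_\infty-P_2)u_2^F .
\]
In case (a), division by $\rho$ gives an equation of the form
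\begin{equation}\label{conv}
\p_t^2w+Aw-\sum_k\kappa_k\,g_k*Aw=f_0+\sum_kg_k*f_k .
\end{equation}
Here $g*f=\int_{-\infty}^tg(t-r)f(r)\,dr$, the functions $f_k$ belong to
$C_0^\infty(\R\times B)$ and vanish for $t\ge0$, and $A=-\rho^{-1}L$. In case
(b), $\dv w$ and $\curl w$ satisfy equations of the form \eqref{conv} with
$A$ a positive multiple of $-\Delta$. A compactly supported field with zero
divergence and curl vanishes. So in both cases it is enough to prove
\eqref{late} for solutions of \eqref{conv} that are supported in
$\R\times\ol\Omega$, vanish for $t\ll0$ and grow at most exponentially in
$L^2$.

With the Dirichlet condition on $\p B$, the operator $A$ is positive and
self-adjoint in $L^2(B,\rho\,dx)$ and has compact resolvent. Let $\nu_j>0$ be
its distinct eigenvalues and $\pi_j$ the spectral projections. By unique
continuation, no eigenfunction vanishes on $B\setminus\ol\Omega$. We denote
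Laplace transforms by a hat, and put
\[
q(p)=1-\sum_k\kappa_k\widehat g_k(p),\qquad
\widehat g_k(p)=\int_0^\infty e^{-pt}g_k(t)\,dt .
\]

{\bf Case (M).} For $t\ge0$, the contribution of negative times to
\eqref{conv} is a force $\sum_ke^{-\alpha_kt}d_k(x)$ with $d_k\in L^2(B)$.
For large $\operatorname{Re}p$, the Laplace transform of $w|_{t>0}$ therefore
satisfies
\[
(p^2+q(p)A)\widehat w(p)=G(p):=p\,w(0)+\p_tw(0)+\sum_k\frac{d_k}{p+\alpha_k}.
\]
Hence $\widehat w$ continues meromorphically to the complement of the finite
set of zeros and poles of $q$. The continuation vanishes on
$B\setminus\ol\Omega$.

Consider the rational function
$\pi_j\widehat w=\pi_jG(p)/(p^2+\nu_jq(p))$, which tends to zero at infinity.
It has no pole at $-\alpha_k$, because $\kappa_k\ne0$. It has no pole at a
zero of $q$, because $q(0)>0$. At any other pole $p_0$ we would have
$-p_0^2/q(p_0)=\nu_j$, so $(1-\pi_j)\widehat w$ would be regular at $p_0$.
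The leading Laurent coefficient of $\widehat w$ at $p_0$ would then be an
eigenfunction vanishing on $B\setminus\ol\Omega$, which is impossible. Thus
$\pi_j\widehat w=0$ for all $j$, and \eqref{late} follows.

{\bf Case (B).} We now take the Laplace transform over all of $\R$. Since
$\widehat g_1=(1-q)/\kappa_1$, we get
\[
(p^2+q(p)A)\widehat w=G_0+qG_1,\qquad
G_0=\widehat f_0+\widehat f_1/\kappa_1,\quad G_1=-\widehat f_1/\kappa_1,
\]
where $G_0$ and $G_1$ are entire. Thus $\widehat w(p)=\mathcal F(p,1/q(p))$,
where
\[
\mathcal F(p,\zeta)=(A+\zeta p^2)^{-1}(\zeta G_0(p)+G_1(p))
\]
is holomorphic in the connected open set
$\{(p,\zeta):-\zeta p^2\ne\nu_j\text{ for all }j\}$.

Let $\phi(p,\zeta)$ be the scalar product of $\mathcal F$ with a function
supported in $B\setminus\ol\Omega$. By analytic continuation,
$\phi(p,1/q(p))=0$ for all $p\notin[-b,-a]$ outside a countable set. As $p$
decreases to $-a$ along the real axis, the integral
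$\widehat g_1(p)=\int_a^bh(\alpha)(p+\alpha)^{-1}d\alpha$ is comparable to
$|\log(p+a)|$. So $|1/q(p)|$ is comparable to $|\log(p+a)|^{-1}$.

Suppose that $\phi\not\equiv0$. Near $(-a,0)$ write $\phi=(p+a)^k\phi_1$,
where $\phi_1(-a,\cdot)$ vanishes to a finite order $l\ge0$ at $\zeta=0$. On
the zero set of $\phi_1$ we then have $|\zeta|^l\le C|p+a|$. This fails for
$\zeta=1/q(p)$. Hence $\phi\equiv0$, and $\mathcal F(p,\zeta)$ vanishes on
$B\setminus\ol\Omega$ for all $(p,\zeta)$.

For $p\ne0$, the residue of $\mathcal F$ at $\zeta=-\nu_j/p^2$ lies in an
eigenspace of $A$ and vanishes on $B\setminus\ol\Omega$, so it is zero. This
means that $\nu_j\pi_jG_0=p^2\pi_jG_1$, whence
$\nu_j\pi_j\widehat w=\pi_jG_1$. Therefore $Aw=-f_1/\kappa_1$, and
\eqref{late} follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th2}]
Extend the coefficients of the first medium to $\R\times\R^3$, preserving
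\eqref{pos}. Extend those of the second medium by the same values. The second
extension is smooth, because the coefficients agree to infinite order on the
boundary.

Let $F\in C_0^\infty(\R\times(\R^3\setminus\ol\Omega))$. Since
$\Lambda_1=\Lambda_2$, there is a solution of $P_2u=0$ in $\R\times\Omega$
with the same boundary displacement and traction as $u_1^F$. Extended by
$u_1^F$ outside $\Omega$, it is a finite energy solution of $P_2u=F$, and so
it equals $u_2^F$. Thus
\begin{equation}\label{out}
u_1^F=u_2^F\quad\text{for }x\notin\Omega,
\end{equation}
and Proposition \ref{ext} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Let $p$ be real and large. Outside $\ol\Omega$, the Laplace transform of
$u_1^F-u_2^F$ solves a stationary Lam\'e system with the zero order term
$-\rho p^2$ and the coefficients $\la-\sum\widehat g_k(p)l_k$ and
$\mu-\sum\widehat g_k(p)m_k$. It vanishes in $\omega'$, and hence outside
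$\ol\Omega$. So \eqref{out} holds for $F\in C_0^\infty(\R\times\omega)$, and
Proposition \ref{ext} applies.

(ii) Extend the media as before, with densities independent of time, so that
\eqref{out} holds. Transposition of $P$, followed by the change
$t\mapsto-t$, gives an operator of the form \eqref{eq} with the tensors
\[
\CC(-t,x),\qquad\KK(-r,-t,x).
\]
The new kernels have the form \eqref{ker}, with $l_k(-r,x)$ and $m_k(-r,x)$.
Property \eqref{out}, for all sources supported outside $\ol\Omega$, is
preserved by transposition and by time reversal. Hence Proposition \ref{ext}
applies to the new media.
\end{proof}

\section{Appendix}\label{app}

Here we prove the auxiliary facts used above. They are of a standard nature.

\begin{lemma}\label{geo}
{\rm(i)} The function $\theta(s,y;x)$ is locally Lipschitz and strictly
increasing in $s$, and $\tau$ is continuous. If $\tau(\cdot,y)$ is
differentiable at $(t,x)$ with $x\ne y$, then $\p_t\tau=c|\nabla\tau|$ there.

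{\rm(ii)} The regular points for $z_0=(t_0,x_0)$ are dense in $\R^3$.

{\rm(iii)} Let $y$ be regular for $z_0$, let $s_0=\tau(z_0,y)$, and let
$\gamma(t)=(t,x(t))$ be the corresponding geodesic. Then $\theta$ is smooth
near $(s_0,y;x(t))$ for $s_0<t\le t_0$, and $\p_s\theta>0$ there. The
directions $n$ at $z_0$ that belong to regular points in any given
neighborhood of $y$ cover a non-empty open subset of the unit sphere.
\end{lemma}

\begin{proof}
(i) Along a spatial path parametrized by arc length $\ell$, the arrival time
solves $dt/d\ell=1/c$. The function $1/c$ is Lipschitz and lies between two
positive constants. So optimal paths exist and have length at most $C|x-y|$,
and the first assertions follow from Gronwall's inequality. The function
$\tau(\cdot,y)$ is non-decreasing along causal curves and constant along an
optimal one. This gives the eikonal equation.

We use two facts from \cite[Propositions 4.5.10 and 4.5.12]{HE}. The
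endpoints of a causal curve can be joined by a timelike curve if the curve is
not a null geodesic. The same is true for a null geodesic which has an
interior point conjugate to an endpoint.

(ii) For $y\ne x_0$, a causal curve from $(\tau(z_0,y),y)$ to $z_0$ must be
an achronal null geodesic. The spatial projections of its interior points are
regular, and they accumulate at $y$.

(iii) Put $z_1=(s_0,y)$ and let $s_0<t\le t_0$. The geodesic $\gamma$ remains
achronal when it is prolonged slightly to the past of $z_1$. By the two facts
above, it is the only null geodesic from $z_1$ to $\gamma(t)$, and these
points are not conjugate. Hence points $z_1'$ and $z'$ near $z_1$ and
$\gamma(t)$ are joined by a unique geodesic close to $\gamma$. Its squared
Lorentzian length $\Gamma(z_1',z')$ is smooth. At $(z_1,\gamma(t))$ the
differential of $\Gamma$ in each argument is a non-zero null covector, so
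both time derivatives of $\Gamma$ are non-zero.

Let $(z_1',x')$ be near $(z_1,x(t))$. The first arrival from $z_1'$ at $x'$
is attained along a null geodesic. This geodesic is close to $\gamma$, by
compactness of the set of initial directions and uniqueness of $\gamma$. So
$\Gamma(z_1',(\theta(z_1';x'),x'))=0$. The implicit function theorem shows
that $\theta$ is smooth and that $\p_s\theta\ne0$. Its uniqueness assertion
shows that every null geodesic segment close to $\gamma|_{[s_0,t]}$ realizes
the first arrival, and so is achronal. We apply this with $t=t_0$ to the null
geodesics that end at $z_0$ with directions close to that of $\gamma$. Each
of them can be prolonged slightly to the past, so their initial points are
regular.
\end{proof}

In the next lemma $P^a$ is defined as in \eqref{Pa}, $I$ is a compact
interval with endpoint $a$, and all norms are taken over $\R^3$. Condition
\ref{an} is not needed.

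\begin{lemma}\label{energy}
{\rm(i)} Let $m\ge0$ and $F\in L^1(I;H^m)$. For Cauchy data in
$H^{m+1}\times H^m$ at $t=a$, the equation $P^au=F$ has a unique solution
$u\in C(I;H^{m+1})\cap C^1(I;H^m)$, and
\[
\|(u,\p_tu)(t)\|_{H^{m+1}\times H^m}\le
C\|(u,\p_tu)(a)\|_{H^{m+1}\times H^m}+C\Big|\int_a^t\|F\|_{H^m}\,dr\Big| .
\]
If $F$ and the data are smooth, have compact support in $x$ and depend
smoothly on a parameter, then $u$ is smooth in all variables.

{\rm(ii)} If the Cauchy data vanish, then
$\|\int_a^tu\,dr\|_{H^2}\le C|\int_a^t\|F\|_{L^2}\,dr|$.

{\rm(iii)} Let $\psi\ge0$ be Lipschitz with compact support in
$I\times\R^3$. Assume that $\pm\p_t\psi+c|\nabla\psi|\le0$, with the plus
sign if $a$ is the left endpoint of $I$ and the minus sign otherwise. If $F$
and the Cauchy data vanish where $\psi>0$, then so does $u$.

{\rm(iv)} For compactly supported $F\in L^2$ we have
$\supp u^F\subset J^+(\supp F)$.

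{\rm(v)} For kernels \eqref{ker}, $\|u^F(t)\|_{H^1}$ grows at most
exponentially.
\end{lemma}

\begin{proof}
The change $t\mapsto-t$ preserves the form of $P^a$, so we may assume that
$a$ is the left endpoint. Put $v=\p_tu$,
$\sigma=\CC\ep(u)-\int_a^t\KK\ep(u)\,dr$ and $S=\CC^{-1}$. Solving the
Volterra equation for $\ep(u)$ at each $x$, we get
$\ep(u)=S\sigma+\int_a^tR(t,r,x)\sigma\,dr$ with a smooth kernel $R$. The
equation becomes
\[
\rho\,\p_tv-\dv\sigma=F,\qquad
S\p_t\sigma-\ep(v)=-(\p_tS+R(t,t,x))\sigma-\int_a^t\p_tR\,\sigma\,dr .
\]
By \eqref{pos} this is a symmetric hyperbolic system, perturbed by a Volterra
operator that is bounded on $H^m$. Assertion (i) follows by iteration and
Korn's inequality.

By approximation it suffices to prove (ii) for smooth solutions. Put
$U=\int_a^tu\,dr$. Integrate the equation over $(a,t)$ and integrate by parts
in time. The result is
\[
L(t)U(t)=\rho\,\p_tu-\int_a^t\big((\p_t\rho)\p_tu+F\big)\,dr
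+\int_a^tM(t,r)U(r)\,dr,
\]
where $M(t,r)$ is a second order operator in $x$ with bounded coefficients.
The elliptic estimate for $L(t)$, assertion (i) and Gronwall's inequality
give (ii).

Let $e=\rho|v|^2+S\sigma:\sigma$. Since $\la+\mu>0$, we have
$\CC(v\odot\xi):(v\odot\xi)\le(\la+2\mu)|v|^2|\xi|^2$. Hence
$2|\sigma v\cdot\xi|\le c|\xi|e$ for every $\xi\in\R^3$. For smooth solutions
the system gives
\[
\p_te-2\dv(\sigma v)\le2F\cdot v+Ce+C\int_a^te\,dr .
\]
We multiply by $\psi$, integrate, and use that $\psi$ is non-increasing in
$t$. This yields
\[
\int(\psi e)(t)\,dx\le\int(\psi e)(a)\,dx
+\int_a^t\!\!\int\psi\,(2F\cdot v+Ce)\,dx\,dr .
\]
By (i), this inequality extends to finite energy solutions. Under the
hypotheses of (iii), Gronwall's inequality gives $v=0$ where $\psi>0$, and
integration in $t$ gives $u=0$ there.

For (iv), let $(t_1,x_1)\notin J^+(\supp F)$ and apply (iii) with
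$\psi(t,x)=(t_2-\theta(t,x;x_1))_+$, where $t_2$ is slightly larger than
$t_1$.

For kernels \eqref{ker}, $\KK$ and $\p_t\KK$ are bounded on $\{r\le t\}$. So
$R$ and $\p_tR$ are $O(e^{C(t-r)})$. After the source has stopped, the total
energy $\mathcal E$ satisfies
$\mathcal E'\le C\mathcal E+C\int_a^te^{C(t-r)}\mathcal E(r)\,dr$. This
implies (v).
\end{proof}

\begin{lemma}\label{line}
Let $f\in C^1(\R^3;\R^d)$ be supported in $\ol\Omega$, and suppose that
$|\nabla f|\le M|f|+h$ on $\ol\Omega$. Then
$\|f\|_{H^1}\le C\|h\|_{L^2(\ol\Omega)}$, where $C$ depends only on $M$ and
the diameter of $\Omega$.
\end{lemma}

\begin{proof}
Extend $h$ by zero. Gronwall's inequality on lines parallel to the first
coordinate axis gives $|f(x)|\le C\int_\R|h(\ell,x_2,x_3)|\,d\ell$. This
bounds $\|f\|_{L^2}$, and the hypothesis then bounds $\|\nabla f\|_{L^2}$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AFO} S.~Alexakis, A.~Feizmohammadi and L.~Oksanen,
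\emph{Lorentzian Calder\'on problem under curvature bounds},
Invent. Math. 229 (2022), 87--138.

\bibitem{AB} S.~Alinhac and M.~S.~Baouendi,
\emph{A non uniqueness result for operators of principal type},
Math. Z. 220 (1995), 561--568.

\bibitem{BW} Z.~P.~Ba\v zant and S.~T.~Wu,
\emph{Rate-type creep law of aging concrete based on Maxwell chain},
Mat\'eriaux et Constructions 7 (1974), 45--60.

\bibitem{dBO} M.~de Buhan and A.~Osses,
\emph{Logarithmic stability in determination of a 3D viscoelastic coefficient
and a numerical example}, Inverse Problems 26 (2010), 095006.

\bibitem{BDU} A.~L.~Bukhgeim, G.~V.~Dyatlov and G.~Uhlmann,
\emph{Unique continuation for hyperbolic equations with memory},
J. Inverse Ill-Posed Probl. 15 (2007), 587--598.

\bibitem{BK} A.~L.~Bukhgeim and M.~V.~Klibanov,
\emph{Global uniqueness of a class of multidimensional inverse problems},
Soviet Math. Dokl. 24 (1981), 244--247.

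\bibitem{CJLT} L.~Chen, Y.~Jiang, H.~Liu and L.~Tao,
\emph{Global recovery of Lorentzian principal geometry from the hyperbolic
Dirichlet-to-Neumann map}, arXiv:2608.29332.

\bibitem{CHS} G.~Covi, M.~de Hoop and M.~Salo,
\emph{Propagation of singularities and inverse problems for the viscoacoustic
wave equation}, arXiv:2603.24497.

\bibitem{DR} B.~Dehman and L.~Robbiano,
\emph{La propri\'et\'e du prolongement unique pour un syst\`eme elliptique.
Le syst\`eme de Lam\'e}, J. Math. Pures Appl. 72 (1993), 475--492.

\bibitem{DDDZ} H.~Diao, Y.~Dong, U.~Durdiev and W.~Zhou,
\emph{Fixed-frequency and finite-time uniqueness in three-dimensional
isotropic elasticity}, arXiv:2611.07642.

\bibitem{DD} H.~Diao and U.~Durdiev,
\emph{Unique determination of the Lam\'e parameters in three dimensions},
arXiv:2610.14741.

\bibitem{E} G.~Eskin,
\emph{Inverse hyperbolic problems with time-dependent coefficients},
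Comm. Partial Differential Equations 32 (2007), 1737--1758.

\bibitem{FO} S.~Filippas and L.~Oksanen,
\emph{Stability for a formally determined Lorentzian inverse problem},
arXiv:2610.10413.

\bibitem{GS} H.~Grebnev and P.~Stefanov,
\emph{High frequency wave propagation for the viscoelastic wave equation with
singular memory}, arXiv:2608.30138.

\bibitem{HE} S.~W.~Hawking and G.~F.~R.~Ellis,
\emph{The Large Scale Structure of Space-Time},
Cambridge University Press, 1973.

\bibitem{IY} O.~Yu.~Imanuvilov and M.~Yamamoto,
\emph{Carleman estimate for linear viscoelasticity equations and an inverse
source problem}, arXiv preprint (2017); SIAM J. Math. Anal. 52 (2020).

\bibitem{KRS} V.~P.~Krishnan, Rakesh and S.~Senapati,
\emph{Point sources and stability for an inverse problem for a hyperbolic PDE
with space and time dependent coefficients},
J. Differential Equations 342 (2023), 622--665.

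\bibitem{KLU} Y.~Kurylev, M.~Lassas and G.~Uhlmann,
\emph{Inverse problems for Lorentzian manifolds and non-linear hyperbolic
equations}, Invent. Math. 212 (2018), 781--857.

\bibitem{LAK} H.-P.~Liu, D.~L.~Anderson and H.~Kanamori,
\emph{Velocity dispersion due to anelasticity; implications for seismology
and mantle composition}, Geophys. J. R. Astr. Soc. 47 (1976), 41--58.

\bibitem{LMR} A.~Lorenzi, F.~Messina and V.~G.~Romanov,
\emph{Recovering a Lam\'e kernel in a viscoelastic system},
Appl. Anal. 86 (2007), 1375--1395.

\bibitem{ORS} L.~Oksanen, Rakesh and M.~Salo,
\emph{Semiglobal uniqueness for the Lorentzian Calder\'on problem},
arXiv:2608.13116.

\bibitem{OA} OpenAI,
\emph{Global uniqueness for the smooth isotropic elasticity inverse problem},
preprint (2026), github.com/openai/math.

\bibitem{Ra} L.~V.~Rachele,
\emph{An inverse problem in elastodynamics: uniqueness of the wave speeds in
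the interior}, J. Differential Equations 162 (2000), 300--325.

\bibitem{RS} Rakesh and M.~Salo,
\emph{Fixed angle inverse scattering for almost symmetric or controlled
perturbations}, SIAM J. Math. Anal. 52 (2020), 5467--5499.

\bibitem{RY} V.~G.~Romanov and M.~Yamamoto,
\emph{Recovering a Lam\'e kernel in a viscoelastic equation by a single
boundary measurement}, Appl. Anal. 89 (2010), 377--390.

\bibitem{SUV} P.~Stefanov, G.~Uhlmann and A.~Vasy,
\emph{Local recovery of the compressional and shear speeds from the
hyperbolic DN map}, Inverse Problems 34 (2018), 014003.

\bibitem{Z} J.~Zhai,
\emph{Determination of the density in the linear elastic wave equation},
arXiv:2503.12825.

\end{thebibliography}

\end{document}
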